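\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{con}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{quest}[thr]{Question}
\theoremstyle{remark}
\newtheorem{obs}[thr]{Observation}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The sparsest spectrally arbitrary patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n\times n$ \textit{zero pattern} prescribes which entries of a matrix are nonzero, and it is \textit{spectrally arbitrary} over a field if the matrices with this pattern have all monic polynomials of degree $n$ among their characteristic polynomials. The $2n$ \textit{conjecture} predicts that this requires $2n$ nonzero entries. We prove the conjecture over $\Q$, which confirms a conjecture of Shitov, and more generally over every infinite finitely generated field. Over $\R$ and $\C$, we determine the smallest possible number of nonzero entries up to an additive constant: it is $11n/6+O(1)$ and $7n/4+O(1)$, respectively. For sign patterns, we show that this number is $cn+O(1)$, where $c$ is one of $11/6$, $15/8$, $19/10$.
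\end{abstract}

\maketitle

\section{Conjectures}

A \textit{zero pattern} is a square matrix with entries $0,*$, and a \textit{sign pattern} is one with entries $0,+,-$. A pattern \textit{realizes} a polynomial $f$ over a field $\F$ if $f$ is the characteristic polynomial of a matrix obtained by replacing the nonzero symbols with nonzero elements of $\F$. For sign patterns, these elements are real numbers of the prescribed signs. Following~\cite{DJOD}, a pattern of order $n$ is \textit{spectrally arbitrary} if it realizes all monic polynomials of degree $n$. The best known problem on these patterns is to find out how sparse they can be; see the survey~\cite{COD}.

\begin{con}\label{con2n}\emph{(The $2n$ conjecture, see~\cite{BMOD, DHH}.)}
A spectrally arbitrary sign pattern of order $n$ has at least $2n$ nonzero entries.
\end{con}

The conjecture was posed in~\cite{BMOD} for irreducible patterns, together with a proof of the lower bound $2n-1$ for them, and reducible patterns were brought in by~\cite{DHH}. It has been verified for small orders (\cite{DG, DHH}) and for special classes (\cite{JD}), and it makes sense for zero patterns over any field. For $n\geqslant2$, we write $\mu_\F(n)$ for the least number of nonzero entries in a zero pattern of order $n$, reducible or not, that is spectrally arbitrary over $\F$. We write $\mu_\pm(n)$ for the same quantity for sign patterns.

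\begin{quest}\label{qreal}(See~\cite{Sh2}.)
What is the value of $\mu_\R(n)$?
\end{quest}

Shitov~\cite{Sh1} showed that a pattern which is far from being spectrally arbitrary can still be a diagonal block of a spectrally arbitrary one. In~\cite{Sh2}, he applied this idea to an $8\times8$ block and proved that $\mu_\C(708)\leqslant1415$; repeated use of his block gives $\mu_\C(n)\leqslant 15n/8+O(1)$. He also explained why this block is of no use over $\R$. In the opposite direction, a counting argument attributed to Shader gives the bound $2n$ over finite fields (see~\cite{Sh3}), and the same was predicted for the rationals.

\begin{con}\label{conQ}\emph{(Conjecture 7 in~\cite{Sh3}.)}
A zero pattern of order $n$ that is spectrally arbitrary over $\Q$ has at least $2n$ nonzero entries.
\end{con}

We prove Conjecture~\ref{conQ}, answer Question~\ref{qreal} with an error of at most two, and solve the complex problem with an error of at most five. In short,
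$$\mu_\Q(n)=2n,\qquad \mu_\R(n)=\frac{11n}{6}+O(1),\qquad \mu_\C(n)=\frac{7n}{4}+O(1).$$
The first equality holds over every infinite field that is finitely generated over its prime field, so in particular over all number fields. It also shows that Conjecture~\ref{con2n} is true if both the polynomials and the matrices are required to be rational.

For real sign patterns, we prove that $\mu_\pm(n)=(2-1/m)n+O(1)$ for some $m\in\{6,8,10\}$. So, when reducible patterns are allowed, the coefficient $2$ in Conjecture~\ref{con2n} has to be replaced by a number between $11/6$ and $19/10$. We have not been able to decide which of the three values of $m$ is the right one. Our examples with fewer than $2n$ entries are all reducible, and we make no claim on the irreducible form of the conjecture over $\R$ or $\C$. The precise statements are collected in Theorem~\ref{main} at the end of the paper.

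\section{Obstructions}

We identify a pattern with its digraph, in which the nonzero diagonal entries are loops. The strongly connected components give the irreducible diagonal blocks of a block triangular form, and we call these blocks the \textit{components} of the pattern. The characteristic polynomial of a matrix is the product of those of its components.

Let $S$ be an irreducible zero pattern of order $m$ with $m-1+r$ nonzero entries. Choose $m-1$ of them that form a spanning tree of the underlying undirected graph. Let $X(x)$ be the matrix with ones at these positions and variables $x_1,\ldots,x_r$ at the other nonzero positions. Every matrix over $\F$ with pattern $S$ is diagonally similar to $X(\xi)$ for some $\xi\in(\F^*)^r$; this is the usual normalization from~\cite{BMOD}. We write
$$\det(tI-X(x))=t^m+c_1t^{m-1}+\ldots+c_m,\qquad c_j\in\F[x_1,\ldots,x_r].$$
A pattern of order $m$ is called \textit{tight} if it is irreducible and has exactly $2m-1$ nonzero entries. Our first observation extends the dimension count of~\cite{BMOD} to components.

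\begin{obs}\label{obscomp}
Let $S$ be a zero pattern of order $n$ that is spectrally arbitrary over an infinite field. Then each component of order $m$ realizes $t^m$ and $(t-1)^m$, and it has at least $2m-1$ nonzero entries. In particular, $S$ has at least $2n-\tau$ nonzero entries, where $\tau$ is the number of its tight components.
\end{obs}

\begin{proof}
The first claim holds because $S$ realizes $t^n$ and $(t-1)^n$. Normalize every component as above, with its own variables. The $n$ coefficients of the characteristic polynomial of $S$ take all tuples of values in an infinite field, so they are algebraically independent. They are polynomials in the $n$ coefficients coming from the components, which are therefore independent as well. Hence $r\geqslant m$ for every component.
\end{proof}

\begin{obs}\label{obssmall}
Assume that a tight pattern of order $m$ realizes $t^m$ and $(t-1)^m$ over $\C$. Then $m\geqslant4$. If it realizes them over $\R$, then $m\geqslant5$.
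\end{obs}

\begin{proof}
The trace can be both zero and nonzero, so there are at least two loops. The same applies to the determinant, so there are at least two \textit{covers} of the vertex set by disjoint cycles. A strongly connected digraph on $m\geqslant2$ vertices has at least $m$ arcs other than loops, with equality only if these arcs form a cycle. Thus $m\geqslant3$. If $m=3$, we get a triangle with two loops, which has only one cover.

Now let $m=4$, and let $A$ be a real nilpotent matrix with our pattern. The equality
$$0=\operatorname{tr}A^2=\sum_i a_{ii}^2+2\sum_{i<j}a_{ij}a_{ji}$$
shows that there is a $2$-cycle, say on the vertices $1,2$. So there are exactly two loops and five other arcs. Up to relabeling, the three arcs outside the $2$-cycle form a path $2\to3\to4\to j$ with $j\in\{1,2\}$. If $j=2$, then one possible cover needs a loop at $1$, and all the others need loops at $3$ and $4$, so two loops give at most one cover. Hence $j=1$, and the second cover forces the loops to be at $3$ and $4$. The characteristic polynomial has the form $(t^2+y)(t-a)(t-b)-z$. If it equals $(t-1)^4$, then $a+b=4$, $y=1$, $ab=5$, which is impossible for real $a,b$.
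\end{proof}

\begin{obs}\label{obslower}
We have $\mu_\C(n)\geqslant 2n-\lfloor n/4\rfloor$ and $\mu_\R(n)\geqslant 2n-\lfloor (n+1)/6\rfloor$.
\end{obs}

\begin{proof}
The first bound is immediate from Observations~\ref{obscomp} and~\ref{obssmall}. A real spectrally arbitrary pattern realizes a polynomial with at most one real root, counted with multiplicity, so it has at most one component of odd order. Therefore, its tight components have orders at least six, with the possible exception of one of order five. This gives $n\geqslant6\tau-1$.
\end{proof}

We turn to Conjecture~\ref{conQ}. We need Hilbert's irreducibility theorem in the following form; see Chapter~9 in~\cite{La} or Chapters~12 and~13 in~\cite{FJ}. \textit{Let $\F$ be an infinite field that is finitely generated over its prime field, and let $\Phi\in\F[u_1,\ldots,u_n,s]$ be an irreducible polynomial of degree $d\geqslant1$ in $s$. Then, for some $u\in\F^n$, the polynomial $\Phi(u,s)\in\F[s]$ is irreducible of degree $d$.}

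\begin{obs}\label{obshilb}
Let $\F$ be as in Hilbert's theorem, and let $S$ be a zero pattern of order $n\geqslant 2$ that is spectrally arbitrary over $\F$ and has fewer than $2n$ nonzero entries. Then $S$ is tight, and
\begin{equation}\label{eqbir}
\F(x_1,\ldots,x_n)=\F(c_1,\ldots,c_n).
\end{equation}
\end{obs}

\begin{proof}
Applying the theorem to $s^n-u_1$, we get an irreducible monic polynomial of degree $n$ over $\F$. Since $S$ realizes it, $S$ is irreducible, and so it is tight by Observation~\ref{obscomp}. The $c_j$'s are algebraically independent, so every $x_i$ satisfies an equation $\Phi(c_1,\ldots,c_n,x_i)=0$ in which $\Phi$ is irreducible and has degree $d\geqslant1$ in the last variable. Every $u\in\F^n$ equals $c(\xi)$ for some $\xi\in(\F^*)^n$, and then $\Phi(u,s)$ has the root $\xi_i\in\F$. Hilbert's theorem gives $d=1$.
\end{proof}

In the rest of this section, $\F$ is any infinite field, and $S$ is a tight pattern of order $n\geqslant2$ satisfying~\eqref{eqbir}. We are going to find a polynomial that $S$ does not realize. Let $\K$ be the algebraic closure of $\F$. We view $\K(x)=\K(c)$ as the field of rational functions in the independent variables $c_1,\ldots,c_n$, and we put $\partial_j=\partial/\partial c_j$ and $\nabla=(\partial_1,\ldots,\partial_n)$. Consider
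$$R=\det\left(\frac{\nabla x_1}{x_1},\ldots,\frac{\nabla x_n}{x_n}\right).$$

\begin{obs}\label{obspole}
The function $R$ does not belong to $\K[c_1,\ldots,c_n]$.
\end{obs}

\begin{proof}
By the chain rule, the matrices $(\partial x_i/\partial c_j)$ and $(\partial c_j/\partial x_i)$ are inverse to each other, so $R\neq0$. Choose integers $h_1,\ldots,h_n$ such that $h_j-h_i=1$ for each position $(i,j)$ of the spanning tree. For $\lambda\in\K^*$ and $\Lambda=\operatorname{diag}(\lambda^{h_1},\ldots,\lambda^{h_n})$, we have
$$\lambda\,\Lambda X(x)\Lambda^{-1}=X(\lambda^{w_1}x_1,\ldots,\lambda^{w_n}x_n)$$
with some integers $w_i$. So the automorphism $x_i\mapsto\lambda^{w_i}x_i$ sends $c_j$ to $\lambda^jc_j$. It multiplies $\partial_jx_i/x_i$ by $\lambda^{-j}$, and hence it multiplies $R$ by $\lambda^{-n(n+1)/2}$. Thus $R$ is homogeneous of negative degree when $c_j$ is given the weight $j$, and it cannot be a polynomial.
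\end{proof}

Fix an irreducible factor $p\in\K[c]$ of the reduced denominator of $R$. Let $v(g)$ be the exponent of $p$ in a rational function $g$. The ring $\mathcal O=\{g: v(g)\geqslant0\}$ is preserved by every $\partial_j$, and $R\notin\mathcal O$. Some matrix in $\operatorname{GL}_n(\mathbb Z)$ takes the vector $(v(x_1),\ldots,v(x_n))$ to $(e,0,\ldots,0)$ with $e\geqslant0$. So there are Laurent monomials $y_1,\ldots,y_n$ in the $x_i$'s such that the $x_i$'s are Laurent monomials in the $y_i$'s, and
$$v(y_1)=e,\qquad v(y_2)=\ldots=v(y_n)=0.$$
The next observation is a case of a standard fact of toric geometry, namely, that the invariant volume form of a torus can have poles only at monomial valuations. We give a direct proof.

\begin{obs}\label{obsmon}
We have $e>0$. If $H=\sum_k H_k(y_2,\ldots,y_n)\,y_1^k$ is a nonzero Laurent polynomial over $\K$, then $v(H)=e\cdot\min\{k: H_k\neq0\}$.
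\end{obs}

\begin{proof}
We have $R=\pm\det(\nabla y_1/y_1,\ldots,\nabla y_n/y_n)$. Writing $y_1=p^eg$ with $v(g)=0$, we get $\nabla y_1/y_1=e\nabla p/p+\nabla g/g$, and so
$$R\in\pm\frac{e}{p\,y_2\cdots y_n}\det(\nabla p,\nabla y_2,\ldots,\nabla y_n)+\mathcal O.$$
Since $R\notin\mathcal O$, we have $e>0$, and the vectors $\nabla p,\nabla y_2,\ldots,\nabla y_n$ are linearly independent over the field $\mathcal O/p\mathcal O$.

It remains to show that $v(G)=0$ for every nonzero $G\in\K[y_2,\ldots,y_n]$. Otherwise, take such a $G$ of the least degree with $G=ph$ and $h\in\mathcal O$. Then $G$ is irreducible. Since $\K$ is algebraically closed, some derivative $\partial G/\partial y_i$ is nonzero, and it is nonzero modulo $p$ by the choice of $G$. Applying $\nabla$ to $G=ph$, we get
$$\sum_{i=2}^n\frac{\partial G}{\partial y_i}\nabla y_i\equiv h\nabla p\pmod p,$$
which contradicts the linear independence.
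\end{proof}

\begin{obs}\label{obsmiss}
The pattern $S$ is not spectrally arbitrary over $\F$.
\end{obs}

\begin{proof}
Every $c_j$ is a Laurent polynomial in $y_1,\ldots,y_n$ with coefficients in $\F$. Since $v(c_j)\geqslant0$, Observation~\ref{obsmon} shows that $c_j$ contains no negative powers of $y_1$. Let $\gamma_j(y_2,\ldots,y_n)$ be the result of substituting $y_1=0$ in $c_j$, and let $\gamma=(\gamma_1,\ldots,\gamma_n)$.

Write $y_1=A(c)/B(c)$ with coprime polynomials $A,B$ over $\K$. Then $v(A(c))>0$ and $v(B(c))=0$. By Observation~\ref{obsmon} again, $A(\gamma)$ is the zero Laurent polynomial and $B(\gamma)$ is not. As $\F$ is infinite, there is $\eta\in(\F^*)^{n-1}$ such that the point $u=\gamma(\eta)\in\F^n$ satisfies $A(u)=0$ and $B(u)\neq0$. If we had $u=c(\xi)$ with $\xi\in(\F^*)^n$, then the identity $y_1B(c)=A(c)$ would give $y_1(\xi)=0$, which is impossible for a Laurent monomial. So $S$ does not realize $t^n+u_1t^{n-1}+\ldots+u_n$.
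\end{proof}

\section{Constructions}

Let $A_1,\ldots,A_k$, where $k\geqslant2$, be square matrices with ones on the superdiagonal and zeros above it. We define $[A_1,\ldots,A_k;z]$ as the matrix obtained from $\operatorname{diag}(A_1,\ldots,A_k)$ by completing the superdiagonal with ones and putting $z$ in the lower left corner. Its pattern is irreducible if $z\neq0$. The minor complementary to the corner is triangular, so the characteristic polynomial of this matrix is
\begin{equation}\label{eqglue}
\det(tI-A_1)\cdots\det(tI-A_k)-z.
\end{equation}
Sparse patterns built on a long cycle are familiar from the work on inertias; see~\cite{CVV, EVV}. The next observation is also well known (see~\cite{BMOD} for the real case).

\begin{obs}\label{obsD}
For every $n\geqslant2$, there is a sign pattern $D_n$ of order $n$ with $2n$ nonzero entries that is spectrally arbitrary over $\R$ and over $\Q$. Its zero pattern is spectrally arbitrary over every infinite field.
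\end{obs}

\begin{proof}
Take the matrix with the first column $(x_1,\ldots,x_n)^\top$, ones on the superdiagonal, $-b$ at the position $(n,n)$, and zeros elsewhere. Its characteristic polynomial is $(t+b)(t^{n-1}-x_1t^{n-2}-\ldots-x_{n-1})-x_n$. This equals $t^n+f_1t^{n-1}+\ldots+f_n$ if
$$-x_j=(-b)^j+f_1(-b)^{j-1}+\ldots+f_j\qquad(j=1,\ldots,n).$$
These values are nonzero for all but finitely many $b$. In the real case, $x_j$ has the sign $(-1)^{j+1}$ for all large $b$.
\end{proof}

We say that a pattern $P$ is $N$-\textit{unavoidable} if every monic polynomial of degree at least $N$ has a divisor realized by $P$, and \textit{unavoidable} if this is so for some $N$. The following use of such patterns is the method of~\cite{Sh1, Sh2}. Our task is to find tight unavoidable patterns that are as small as possible.

\begin{obs}\label{obspad}
Let $P$ be a tight $N$-unavoidable pattern of order $m\leqslant N-2$. If $n\geqslant N-m$ and $k=\lfloor(n-N+m)/m\rfloor$, then the direct sum of $k$ copies of $P$ and one copy of $D_{n-km}$ is spectrally arbitrary and has $2n-k$ nonzero entries.
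\end{obs}

\begin{proof}
Since $n-(k-1)m\geqslant N$, we can split off a divisor realized by $P$ from a polynomial of degree $n$, and do so $k$ times in succession. The remaining factor has degree $n-km\geqslant2$, and $D_{n-km}$ realizes it.
\end{proof}

Let $P_4$ and $P_6$ be the zero patterns of the matrices
$$\begin{pmatrix}
0&1&0&0\\
-y&0&1&0\\
0&0&a&1\\
z&0&0&b
\end{pmatrix},\qquad
\begin{pmatrix}
-a_1&1&0&0&0&0\\
-b_1&0&1&0&0&0\\
0&0&-a_2&1&0&0\\
0&0&-b_2&0&1&0\\
0&0&0&0&0&1\\
z&0&0&0&-y&0
\end{pmatrix},$$
in which all the parameters are nonzero. Both patterns are tight. By~\eqref{eqglue}, the characteristic polynomials are
$$(t^2+y)(t-a)(t-b)-z\quad\mbox{and}\quad(t^2+a_1t+b_1)(t^2+a_2t+b_2)(t^2+y)-z.$$

\begin{obs}\label{obsP4}
The pattern $P_4$ is $22$-unavoidable over $\C$.
\end{obs}

\begin{proof}
Cut $\C\setminus\{0\}$ into six half-open sectors of angle $\pi/3$. Among any $22$ complex numbers, either four are zero or four lie in one sector. The polynomial $t^4$ is realized with $y=a=1$, $b=z=-1$. Multiplying a matrix by a nonzero scalar preserves its zero pattern, so it remains to realize
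$$f=(t+\lambda_1)\cdots(t+\lambda_4)=t^4+f_1t^3+f_2t^2+f_3t+f_4$$
when the $\lambda_j$'s are nonzero and have arguments in $[-\pi/6,\pi/6)$. Each of $f_1$, $f_3$, $f_1f_2-f_3$ is a sum of monomials of degree one or three in the $\lambda_j$'s with positive coefficients. These monomials have arguments in $[-\pi/2,\pi/2)$, so the three sums are nonzero. Put $y=f_3/f_1$, and define $a,b$ by $(t-a)(t-b)=t^2+f_1t+f_2-y$. Then $y,a,b$ are nonzero, and $(t^2+y)(t-a)(t-b)-f$ is a constant $z$. This constant is nonzero because $f$ has no pair of opposite roots.
\end{proof}

From now on, all polynomials are real and monic. We call $f$ \textit{stable} if all its roots have negative real parts. In this case, $f$ is positive on $[0,\infty)$, and the continuous argument of $f(i\omega)$ is
\begin{equation}\label{eqarg}
\theta_f(\omega)=\sum_{\lambda}\int_0^\omega\frac{|\re\lambda|}{|is-\lambda|^2}\,ds,
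\end{equation}
where $\lambda$ runs over the roots of $f$ with multiplicities. So $\theta_f$ increases strictly from $0$ to $(\pi/2)\deg f$ on $[0,\infty)$.

\begin{obs}\label{obsP6}
The pattern $P_6$ is $16$-unavoidable over $\R$.
\end{obs}

\begin{proof}
Split a polynomial of degree at least $16$ into three factors according to the signs of the real parts of its roots. One of these has degree at least six. So there is a divisor $f$ of degree six such that $f(t)$ is stable, or $f(-t)$ is stable, or $f$ is even. The second case reduces to the first one by negating the matrix.

Let $f=E(t^2)$ be even. For large $z>0$, the cubic $E+z$ has a negative root $-y$ and nonreal roots $\sigma^2,\bar\sigma^2$. Then $\re\sigma\neq0$, and
$$f+z=(t^2+2t\re\sigma+|\sigma|^2)(t^2-2t\re\sigma+|\sigma|^2)(t^2+y).$$

Let $f$ be stable. Since $\theta_f$ increases from $0$ to $3\pi$, there is exactly one $\omega>0$ for which $f(i\omega)$ is a negative real number. Put $z=-f(i\omega)$ and $y=\omega^2$. Then $\pm i\omega$ are the only roots of $f+z$ on the imaginary axis. They are simple because $f'$ has no roots on this axis by the Gauss--Lucas theorem. Also, $f+z$ has no roots in $[0,\infty)$. Write $(f+z)/(t^2+y)$ as the product of real quadratics $t^2+a_jt+b_j$. Neither of them has a root on the imaginary axis or a positive root, and hence all of $a_1,b_1,a_2,b_2$ are nonzero.
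\end{proof}

\section{Signs}

The signs of the entries in the last proof depend on $f$. To keep them fixed, we use the more flexible block
$$C(a,b,y,w)=\begin{pmatrix}
-a&1&0&0\\
-y&0&1&0\\
0&0&b&1\\
0&-w&0&0
\end{pmatrix},$$
whose characteristic polynomial is
$$t^4+(a-b)t^3+(y-ab)t^2+(w-by)t+aw.$$
Let $\mathcal G$ be the set of these polynomials with $a,b,y,w>0$, and let $\mathcal G^*=\{G(-t):G\in\mathcal G\}$. We define $P_{10}$ as the sign pattern of
$$\left[C(a,b,y,w),\ C(-a',-b',y',-w'),\ \begin{pmatrix}0&1\\-\beta&0\end{pmatrix};\ z\right],$$
in which all ten parameters are positive. It has order $10$ and $19$ nonzero entries, so it is tight. By~\eqref{eqglue}, it realizes exactly the polynomials
$$(t^2+\beta)\,GH-z\qquad\mbox{with }\ G\in\mathcal G,\ H\in\mathcal G^*,\ \beta>0,\ z>0.$$
This set is preserved when the roots are multiplied by any nonzero real number, positive or negative.

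\begin{obs}\label{obsG}
A quartic $G$ belongs to $\mathcal G$ in each of the following cases:

\noindent (i) $G(0)>0$ and $G'(0)\leqslant0$;

\noindent (ii) $G=(t^2+\alpha_1t+\gamma_1)(t^2+\alpha_2t+\gamma_2)$, where $\gamma_1,\gamma_2>0$, $\alpha_1\leqslant0\leqslant\alpha_2$, and $\alpha_2(\alpha_1/\gamma_1+\alpha_2/\gamma_2)<1$.
\end{obs}

\begin{proof}
Write $G=t^4+g_1t^3+g_2t^2+g_3t+g_4$. In both cases, $g_4>0$, and some $s$ satisfies
$$s\geqslant0,\qquad s\geqslant g_1,\qquad s(s-g_1)+g_2\geqslant0,\qquad sg_3<g_4.$$
Indeed, any large $s$ works in~(i), and $s=\alpha_2$ works in~(ii). Let $s_0$ be the least number satisfying the first three inequalities. Since $0\leqslant s_0\leqslant s$, it satisfies the fourth one too. For $a\geqslant s_0$, put $b=a-g_1$ and $y=ab+g_2$. The numbers $a,b,y$ are positive if $a>s_0$, and one of them vanishes if $a=s_0$. So the function $aby+ag_3-g_4$ is negative at $a=s_0$. It tends to $+\infty$ with $a$, and hence it vanishes at some $a>s_0$. With $w=g_4/a$, the matrix $C(a,b,y,w)$ has the characteristic polynomial $G$.
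\end{proof}

\begin{obs}\label{obseven}
The pattern $P_{10}$ realizes every even polynomial of degree $10$.
\end{obs}

\begin{proof}
Let $f=E(t^2)$. For large $z>0$, the quintic $E+z$ has one negative root and two pairs of nonreal roots. So $f+z=(t^2+\beta)GH$, where $\beta>0$ and $G,H$ are even quartics with positive constant terms. They lie in $\mathcal G\cap\mathcal G^*$ by Observation~\ref{obsG}(i).
\end{proof}

Now let $f$ be stable of degree $10$. Define $\omega_1<\omega_3$ by $\theta_f(\omega_1)=\pi$ and $\theta_f(\omega_3)=3\pi$. These are the only positive $\omega$ for which $f(i\omega)$ is a negative real number. We put
$$z(f)=\max\{|f(i\omega_1)|,|f(i\omega_3)|\},\qquad \hat f=f+z(f),$$
and we note that $z(f)$ depends continuously on the stable polynomial $f$.

\begin{obs}\label{obstest}
Let $q=t^2+\alpha t+\gamma$ be a divisor of $\hat f$ without roots on the imaginary axis. Then $P_{10}$ realizes $f$ in each of the following cases:

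\noindent (a) $\alpha>0$ and $\alpha^2<\gamma$;

\noindent (b) $\hat f$ has a root $\lambda$ such that $\re\lambda>0$, $q(\lambda)\neq0$, and the number $\rho=\alpha/\gamma-2\re(1/\lambda)$ satisfies $\rho\leqslant0$ or $\alpha\rho<1$.
\end{obs}

\begin{proof}
We have $\hat f=(t^2+\beta)h$, where $\beta$ is $\omega_1^2$ or $\omega_3^2$. As $\hat f$ has no roots in $[0,\infty)$, all its divisors have positive constant terms. Also, $h'(0)=f'(0)/\beta>0$. It suffices to find a factorization $h=GH$ with $G\in\mathcal G$. Indeed, if $H'(0)\geqslant0$, then $H\in\mathcal G^*$ by Observation~\ref{obsG}(i). Otherwise, $G'(0)>0$, and the same observation gives $H\in\mathcal G$ and $G\in\mathcal G^*$.

In case~(b), the root $\lambda$ is not real, and $G=(t-\lambda)(t-\bar\lambda)q$ divides $h$. We have $G'(0)/G(0)=\rho$. So Observation~\ref{obsG}(i) applies if $\rho\leqslant0$. If $\rho>0$, then $\alpha>0$, and Observation~\ref{obsG}(ii) applies.

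Consider case~(a). For $z>z(f)$, the polynomial $f+z$ has no roots on the imaginary axis, so the number of its roots in the right half-plane does not depend on $z$. For large $z$, this number is at least four, because the roots have arguments close to those of the roots of $t^{10}+1$. By continuity, $\hat f$ has at least four roots in the closed right half-plane. So $h$ has a root $\lambda$ with $\re\lambda\geqslant0$, and it is not real. Since $q$ is stable, $G=(t-\lambda)(t-\bar\lambda)q$ divides $h$, and Observation~\ref{obsG}(ii) applies to it.
\end{proof}

The next two observations deal with polynomials whose roots are clustered or widely separated. In both of them, $(f_j)$ is a sequence of stable polynomials of degree $10$, and the numbers $\omega_1,\omega_3$ refer to $f_j$.

\begin{obs}\label{obsclose}
If $f_j\to(t^2+2\zeta t+1)^5$ with $0\leqslant\zeta\leqslant1$, then $P_{10}$ realizes $f_j$ for all large $j$.
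\end{obs}

\begin{proof}
Let $\zeta=0$. Then $\theta_{f_j}(\omega)$ tends to $0$ for any fixed $\omega\in(0,1)$ and to $5\pi$ for any fixed $\omega>1$. So $\omega_1,\omega_3\to1$ and $z(f_j)\to0$, and all roots of $\hat f_j$ approach $\pm i$. Their sum equals that of the roots of $f_j$, so one of them has a negative real part. This root and its conjugate give a divisor as in Observation~\ref{obstest}(a).

Let $\zeta>0$ and $q_0=t^2+2\zeta t+1$. Then $\hat f_j\to q_0^5+r^5$, where $r^5=z(q_0^5)$. The value of $\omega$ at which $q_0(i\omega)=1-\omega^2+2i\zeta\omega$ has the argument $3\pi/5$ exceeds one, and hence $r>2\zeta$. The limit polynomial is divisible by $q=q_0+r$, which has nonreal roots and the coefficients
$$\alpha=2\zeta,\qquad\gamma=1+r>1+2\zeta.$$
We check that the limit satisfies~(a) or~(b) of Observation~\ref{obstest} with strict inequalities. These then hold for the nearby roots of $\hat f_j$ as well.

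If $\zeta\leqslant3/4$, then $\alpha^2<1+2\zeta<\gamma$, which is~(a). Let $\zeta>3/4$. The polynomial $q_0-re^{i\pi/5}$ divides $q_0^5+r^5$ over $\C$, and it has the roots
$$\lambda=-\zeta+\sqrt{u},\qquad\lambda'=-\zeta-\sqrt{u},\qquad\mbox{where }\ u=re^{i\pi/5}-1+\zeta^2,\quad\re\sqrt u\geqslant0.$$
Since $\cos(\pi/5)>4/5$, we have
$$(\re\sqrt u)^2\geqslant\re u>\zeta^2+8\zeta/5-1>(2\zeta-3/4)^2.$$
The last inequality holds at $\zeta=3/4$ and at $\zeta=1$, and so between them by concavity. Thus $\re\lambda>\zeta-3/4>0$. Also, $|\lambda|^2\leqslant|\lambda\lambda'|=|1-re^{i\pi/5}|\leqslant\gamma$. Therefore,
$$\alpha\rho\leqslant\frac{2\zeta(2\zeta-2\re\lambda)}{\gamma}<\frac{3\zeta}{1+2\zeta}\leqslant1,$$
which is~(b).
\end{proof}

\begin{obs}\label{obsfar}
The pattern $P_{10}$ realizes $f_j$ for all large $j$ in each of the following cases:

\noindent (i) $f_j\to t^8(t^2+1)$;

\noindent (ii) $f_j=g_jh_j$, where $\deg g_j=6$, $\deg h_j=4$, all roots satisfy $|\re\lambda|\geqslant\delta|\lambda|$ with a fixed $\delta>0$, and $r_j/R_j\to0$. Here $r_j$ is the largest modulus of a root of $g_j$, and $R_j$ is the smallest modulus of a root of $h_j$.
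\end{obs}

\begin{proof}
(i) For any fixed $\omega>0$, the contribution of the eight small roots to $\theta_{f_j}(\omega)$ tends to $4\pi$. So $\omega_3\to0$ and $z(f_j)\to0$. For large $j$ and $0\leqslant z\leqslant z(f_j)$, the polynomial $f_j+z$ has exactly one root in the disc $|t-i|<1/2$, and this root depends continuously on $z$. It has a negative real part at $z=0$, and it never meets the imaginary axis because $\omega_3<1/2$. So $\hat f_j$ has a root that lies in the left half-plane and tends to $i$, and Observation~\ref{obstest}(a) applies.

(ii) Rescale the roots so that $\omega_3=1$. Then $3\pi-\theta_{g_j}(1)=\theta_{h_j}(1)$. The integrand in~\eqref{eqarg} is at least $\delta|\lambda|/(s+|\lambda|)^2$, so
$$3\pi-\theta_{g_j}(1)\geqslant\frac{\delta r_j}{1+r_j},\qquad\theta_{h_j}(1)\geqslant\frac{\delta}{1+R_j}.$$
If $r_j$ stayed away from zero along a subsequence, we would have $R_j\to\infty$ and $\theta_{h_j}(1)\to0$ along it, contrary to the first inequality. Hence $r_j\to0$. Then $\theta_{g_j}(1)\to3\pi$, and the second inequality gives $R_j\to\infty$.

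It follows that $f_j/h_j(0)\to t^6$ uniformly on bounded sets, and that $\omega_1\to0$. So $z(f_j)/h_j(0)\to1$ and $\hat f_j/h_j(0)\to t^6+1$. By Hurwitz's theorem, $\hat f_j$ has a root $\lambda$ tending to $e^{i\pi/6}$ and four roots tending to infinity. Two of these four are the roots of a real quadratic $q$, for which $\alpha/\gamma\to0$. They are not on the imaginary axis, since the roots of $\hat f_j$ on this axis have moduli at most $\omega_3=1$. We get $\rho\to-\sqrt3$, and Observation~\ref{obstest}(b) applies.
\end{proof}

\begin{obs}\label{obsP10}
The sign pattern $P_{10}$ is unavoidable.
\end{obs}

\begin{proof}
Assume that there are polynomials of arbitrarily large degree with no divisor realized by $P_{10}$. By Observation~\ref{obseven}, each of them has at most nine roots on the imaginary axis. Passing to divisors and replacing $t$ by $-t$ if needed, we can assume that these polynomials are stable.

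Fix $j\geqslant 2$, and take one of these polynomials whose degree is large enough in terms of $j$. By the pigeonhole principle, it has many roots in the closed upper half-plane, counted with multiplicities, that are all real or all nonreal and whose arguments differ by less than $1/j$. Cut $(0,\infty)$ into intervals of the form $[s,(1+1/j)s)$. Either one interval contains the moduli of ten of these roots, or many intervals contain at least one modulus. So we can select ten roots whose moduli either lie within a factor $1+1/j$ of each other, or have all consecutive ratios greater than $j$. Let $f_j$ be the divisor of degree $10$ that has these ten roots if they are real, and five of them together with their conjugates otherwise.

Passing to a subsequence, we can assume that the same alternative occurs for all $j$, and that the cosines of the selected arguments tend to some $-\zeta\in[-1,0]$. Rescale $f_j$ so that the largest modulus of its roots is one. In the first alternative, Observation~\ref{obsclose} applies. In the second one, Observation~\ref{obsfar}(i) applies if $\zeta=0$, and Observation~\ref{obsfar}(ii) applies if $\zeta>0$. So $P_{10}$ realizes some $f_j$, which is a contradiction.
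\end{proof}

\begin{obs}\label{obsonce}
A sign pattern $P$ that is not unavoidable occurs at most once among the components of a spectrally arbitrary sign pattern $S$.
\end{obs}

\begin{proof}
Let $n$ be the order of $S$. Some polynomial of degree at least $n$ has no divisor realized by $P$, and it has a divisor $g$ of degree $n$ or $n-1$. The pattern $S$ realizes $g$ or $tg$. If $P$ occurred twice, it would realize polynomials $h_1,h_2$ whose product divides $tg$. Then one of $h_1,h_2$ would divide $g$, which is impossible.
\end{proof}

We have now proved all the bounds announced in Section~1, and it remains to state them in their precise form.

\begin{thr}\label{main}
The following statements hold.

\noindent (1) If $\F$ is an infinite field that is finitely generated over its prime field, then $\mu_\F(n)=2n$ for all $n\geqslant2$. In particular, Conjecture~\ref{conQ} is true.

\noindent (2) For all $n\geqslant10$,
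$$2n-\left\lfloor\frac{n+1}{6}\right\rfloor\leqslant\mu_\R(n)\leqslant2n-\left\lfloor\frac{n-10}{6}\right\rfloor.$$

\noindent (3) For all $n\geqslant18$,
$$2n-\left\lfloor\frac{n}{4}\right\rfloor\leqslant\mu_\C(n)\leqslant2n-\left\lfloor\frac{n-18}{4}\right\rfloor.$$

\noindent (4) Let $m$ be the least order of a tight unavoidable sign pattern. Then $m\in\{6,8,10\}$ and
$$\mu_\pm(n)=\left(2-\frac1m\right)n+O(1).$$
\end{thr}

\begin{proof}
Observations~\ref{obshilb} and~\ref{obsmiss} show that $\mu_\F(n)\geqslant2n$ in~(1), and Observation~\ref{obsD} gives the opposite inequality.

The lower bounds in~(2) and~(3) are Observation~\ref{obslower}. The upper bounds follow from Observation~\ref{obspad}, applied to $P_6$ and $P_4$ with the help of Observations~\ref{obsP6} and~\ref{obsP4}.

In~(4), the number $m$ exists and is at most $10$ by Observation~\ref{obsP10}. An unavoidable pattern of order $m$ realizes $t^m$, $(t-1)^m$, and a divisor of a power of $t^2+1$. So $m$ is even, and $m\geqslant5$ by Observation~\ref{obssmall}. Observation~\ref{obspad} gives $\mu_\pm(n)\leqslant(2-1/m)n+O(1)$. Conversely, let $S$ be a spectrally arbitrary sign pattern of order $n$. There are finitely many tight sign patterns of order less than $m$, and each of them occurs at most once among the components of $S$ by Observation~\ref{obsonce}. So $S$ has at most $n/m+O(1)$ tight components. Applying Observation~\ref{obscomp} to the zero pattern of $S$, we see that $S$ has at least $(2-1/m)n-O(1)$ nonzero entries.
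\end{proof}

\end{document}
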